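\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Completeness for a discrete periodic Bose gas]
{Propagation operator and completeness of Bethe wave functions
for a discrete periodic delta Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Takeyama's discrete periodic delta Bose gas to a model with
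four coupling constants and an arbitrary periodic potential.
We determine exactly when its propagation operator is bijective,
and show that it carries the symmetric free difference operators
to an explicit family of commuting Hamiltonians.
From this we deduce the completeness of the Bethe ansatz for
$k$ particles of distinct species on a ring of $L$ sites,
under explicit conditions on the parameters.
The joint spectrum is cut out by $k$ polynomial equations in $k$ unknowns,
which have $L^{k}$ solutions counted with multiplicity,
and each joint eigenspace is spanned by one Bethe wave function.
Systems containing identical particles are also treated.
\end{abstract}
\maketitle

{\small
\noindent{\it 2020 Math. Subj. Class.}
39A12, 81R12, 82B23, 20C08}
\medskip

\section{Introduction}

The subject of this article is a lattice version of the Bose gas
with delta interactions on a circle.
In \cite{T1} Takeyama introduced the operator
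\begin{align}\label{eq:H-old}
H=\sum_{i=1}^{k}\beta^{d_{i}^{-}}(t_{v_{i}}-\alpha d_{i}^{+})
\end{align}
on functions on $\Z^{k}$.
Here $t_{v_{i}}$ shifts the $i$-th particle by one step, and $d_{i}^{\pm}$
count certain particles which occupy the same site as the $i$-th one modulo $L$.
Using a representation of the affine Hecke algebra he defined
a propagation operator $G$, and his main theorem says that $G(f)$ is an eigenfunction of $H$
whenever $f$ is an eigenfunction of $\sum_{i}t_{v_{i}}$.
This produces symmetric periodic eigenfunctions from solutions of the Bethe equations.
The theorem does not say whether all eigenfunctions arise in this way,
either on $\Z^{k}$ or on the ring.

On the infinite line much more is now known.
Takeyama extended his theorem to four coupling constants \cite{T2}
and to several species of particles \cite{T3}.
The resulting systems are related to the $q$-Hahn process of Povolotsky \cite{P}
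and to its multi-species version due to Kuniba, Mangazeev, Maruyama and Okado \cite{KMMO}.
Spectral theory on the line was developed in \cite{BCPS, BP, BW}.

On the ring, the case $\alpha=0$ is the best understood.
There van Diejen and Emsiz \cite{DE} obtained an invertible intertwiner
and commuting integrals for general root systems.
Completeness in the symmetric sector is proved in \cite{vD, DE} for real repulsive coupling;
see also Korff \cite{K}.
For higher spin chains of rank one, Tarasov and Varchenko \cite{TV} proved completeness
for generic parameters.
For several species, Bethe ansatz formulas for the eigenvalues are given in \cite{KMMO},
and Bethe equations for the continuous gas with spin are derived in \cite{EOS}.
We know of no completeness theorem for the periodic multi-species zero range processes.
A general difficulty is that the usual Bethe equations have solutions
which give no eigenfunction, while some eigenfunctions correspond to coinciding roots.
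See \cite{I} for a recent discussion in the case of the exclusion process.

We work on the ring with the four coupling constants of \cite{T2}
and an arbitrary $L$-periodic potential.
Our first result (Theorem \ref{thm:main}) gives a necessary and sufficient condition
for $G$ to be bijective, and shows under this condition that
\begin{align*}
H(u)=G\,\prod_{i=1}^{k}(u+t_{i})\,G^{-1},
\end{align*}
where the $t_{i}$ are the one-particle Hamiltonians and
$H(u)$ is an explicit difference operator.
In the setting of \cite{T1} the condition always holds and
the coefficient of $u^{k-1}$ is \eqref{eq:H-old}.
So we obtain the main theorem of \cite{T1} together with its converse
and all higher Hamiltonians.

Our second result (Theorem \ref{thm:complete}) uses the bijectivity
to solve the joint eigenvalue problem on $(\Z/L\Z)^{k}$ with no symmetry imposed.
For the couplings of \eqref{eq:H-old} it reads as follows.
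Let $\alpha$ be arbitrary and $\beta^{m}\not=1$ for $1\le m\le k$.
Then the joint spectrum consists of the unordered solutions $p=(p_{1},\ldots,p_{k})$ of
\begin{align}\label{eq:intro}
\sum_{|J|=r}\ \prod_{i\in J}p_{i}^{L}\prod_{i\in J,\,j\notin J}
\frac{p_{i}-\beta p_{j}+\alpha}{p_{i}-p_{j}}=\qbin{k}{r}\qquad(1\le r\le k).
\end{align}
The left hand side is a polynomial, and the right hand side is a Gaussian binomial in $\beta$.
There are $L^{k}$ solutions with multiplicity.
Every one of them, including those with coinciding roots, gives a non-zero Bethe wave function,
and this function spans the joint eigenspace.
No auxiliary roots appear.
Theorem \ref{thm:species} gives the corresponding result when some or all of
the particles are identical.
As an application we describe the whole spectrum of the multi-species zero range process
with site-dependent rates studied in \cite{AMM}.

Several ideas are borrowed from other work.
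Formulating completeness as an isomorphism between the algebra of Hamiltonians and
the coordinate ring of a finite scheme follows
Mukhin, Tarasov and Varchenko \cite{MTV1}, who treated the XXX chain
and related the Gaudin model to the rational Cherednik algebra \cite{MTV2}.
The left hand sides of \eqref{eq:intro} are classical Ruijsenaars--Schneider Hamiltonians.
Their level sets describe spectra of XXX chains in \cite{GZZ},
where the coordinates are the inhomogeneities rather than the Bethe roots.
They arise here through a variant of the description of the center of
the double affine Hecke algebra at $q=1$ \cite{O}; see \cite{BEF} for the cyclotomic version
of that algebra.
Bethe equations without auxiliary roots were recently derived
for rational spin chains in the vector representation,
by means of the quantum spectral curve \cite{ABG}.

Section \ref{sec:pre} collects facts on the affine Weyl group, and
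Section \ref{sec:ham} introduces the Hamiltonians.
The representation of the affine Hecke algebra is set up in Section \ref{sec:refl}.
The theorem on $G$ is proved in Section \ref{sec:main},
and the completeness theorems in Section \ref{sec:bethe}.

\section{Preliminaries}\label{sec:pre}

Let $k\ge2$ and $L\ge1$, and let $X=\Z^{k}$ with standard basis $v_{1},\ldots,v_{k}$.
We think of $x_{i}$ as the position of the $i$-th particle.
For $J\subset\{1,\ldots,k\}$ put $v_{J}:=\sum_{i\in J}v_{i}$.
The simple affine roots are
\begin{align*}
a_{i}(x):=x_{i}-x_{i+1}\quad(1\le i<k),\qquad a_{0}(x):=x_{k}-x_{1}+L.
\end{align*}
Let $s_{i}$ $(1\le i<k)$ exchange $x_{i}$ and $x_{i+1}$, and put
\begin{align*}
\pi x:=(x_{k}+L,x_{1},\ldots,x_{k-1}),\qquad s_{0}:=\pi^{-1}s_{1}\pi.
\end{align*}
Then $a_{i+1}(\pi x)=a_{i}(x)$ and $s_{i+1}\pi=\pi s_{i}$, with indices modulo $k$.
We use the groups $W_{0}=\langle s_{1},\ldots,s_{k-1}\rangle=\mathfrak{S}_{k}$,
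$W=\langle s_{0},\ldots,s_{k-1}\rangle$ and
$\widehat{W}=\langle W,\pi\rangle=W_{0}\ltimes LX$,
and write $\ell$ for the length function of the Coxeter group $W$.

Let $X_{+}:=\{x\in X\mid a_{i}(x)\ge0\ (0\le i<k)\}$.
The following facts are standard.
Each $W$-orbit meets $X_{+}$ exactly once, and there is a unique shortest
$w_{x}\in W$ with $w_{x}x\in X_{+}$.
The stabilizer of $y\in X_{+}$ in $W$ is generated by the $s_{i}$ with $a_{i}(y)=0$.
If $y\in X_{+}$, $w\in W$ and $a_{i}(wy)\not=0$,
then $\ell(s_{i}w)-\ell(w)$ has the sign of $a_{i}(wy)$.

For $x\in X$ we order the particles which share a site of the ring:
\begin{align*}
i\prec_{x}j\quad\Longleftrightarrow\quad
x_{j}-x_{i}\in L\Z_{>0},\ \text{ or }\ x_{i}=x_{j}\text{ and }i<j.
\end{align*}
The functions in \eqref{eq:H-old} are
$d_{i}^{+}(x)=\#\{j\mid i\prec_{x}j\}$ and $d_{i}^{-}(x)=\#\{j\mid j\prec_{x}i\}$.

By a \emph{move} we mean either $x\mapsto\pi^{\pm1}x$,
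or $x\mapsto s_{j}x$ with $1\le j<k$ and $a_{j}(x)>0$.
A move relabels the particles, by $i\mapsto i\pm1$ modulo $k$ in the first case
and by the transposition $(j,j+1)$ in the second.

\begin{lem}\label{lem:moves}
Every point of $X$ is reached by moves from a point $y\in X_{+}$ with $a_{0}(y)>0$.
Up to the relabeling, a move preserves the positions modulo $L$ and the relation $\prec$.
\end{lem}

\begin{proof}
In a shortest word carrying a point of $X_{+}$ to $x$,
each $s_{j}$ is applied at a point where $a_{j}>0$.
For $j=0$ such a step is the composition $\pi^{-1}s_{1}\pi$ of three moves.
Since $\sum_{j}a_{j}=L$, a power of $\pi$ takes any point of $X_{+}$ to one with $a_{0}>0$.

The second claim is clear for $s_{j}$, because $x_{j}\not=x_{j+1}$.
For $\pi^{-1}$ only the pairs containing the first particle matter.
If $j>1$ and $x_{1}\equiv x_{j}$ modulo $L$, then $1\prec_{x}j$ means $x_{1}\le x_{j}$.
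This is equivalent to $x_{1}-L<x_{j}$, that is, to $k\prec_{\pi^{-1}x}j-1$.
\end{proof}

\section{Definition of Hamiltonians}\label{sec:ham}

The parameters of the model are complex numbers $\kappa_{0},\ldots,\kappa_{3}$
and a potential $(c_{n})_{n\in\Z}$ with $c_{n+L}=c_{n}$. Put
\begin{gather*}
\kappa(z,z'):=(\kappa_{0}+\kappa_{1}z)(\kappa_{2}+\kappa_{3}z'),\qquad
\beta:=1+\kappa_{1}\kappa_{2}-\kappa_{0}\kappa_{3},\\
\gamma:=\kappa_{1}\kappa_{3},\qquad
\alpha_{n}:=\kappa(c_{n},c_{n}),\qquad
\nu_{n}:=\kappa_{1}(\kappa_{2}+\kappa_{3}c_{n}).
\end{gather*}
We always assume $\beta\not=0$.
Let $[j]:=1+\beta+\cdots+\beta^{j-1}$, with the associated factorials $[j]!$
and Gaussian binomials $\qbin{m}{r}$, and let $b_{n,j}:=1+\nu_{n}[j]$.
We call the parameters \emph{non-degenerate} if
\begin{align}\label{eq:nondeg}
b_{n,j}\not=0\qquad(n\in\Z,\ 1\le j<k).
\end{align}

Let $F(X)$ be the space of all functions $X\to\C$.
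The one-particle Hamiltonians are the commuting operators
\begin{align*}
(t_{i}f)(x):=f(x-v_{i})+c_{x_{i}}f(x).
\end{align*}
For non-degenerate parameters and $r,l\ge0$ with $r+l\le k$, set
\begin{align*}
\Omega_{n}(r,l;u):=
\frac{\prod_{j=0}^{r-1}(b_{n,j}-\gamma[j]u)\,\prod_{j=0}^{l-1}(b_{n,j}u-\alpha_{n}[j])}
{\prod_{j=0}^{r+l-1}b_{n,j}}.
\end{align*}
This is the weight for $r$ particles to leave the site $n$ while $l$ particles stay.
It is a reparametrized form of the $q$-Hahn weight of \cite{P, KMMO}.

\begin{definition}\label{def:H}
For $x\in X$ and $J\subset\{1,\ldots,k\}$, let $r_{n}$ (resp.\ $l_{n}$) be the number of
$i\in J$ (resp.\ $i\notin J$) with $x_{i}\equiv n$ modulo $L$, and put
\begin{align*}
\Omega(x,J;u):=\beta^{\#\{(i,j)\,\mid\, i\notin J,\ j\in J,\ i\prec_{x}j\}}
\prod_{n=1}^{L}\Omega_{n}(r_{n},l_{n};u+c_{n}).
\end{align*}
The operator $H(u)=\sum_{r=0}^{k}u^{k-r}H_{r}$ on $F(X)$ is given by
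\begin{align*}
(H(u)f)(x):=\sum_{J}\Omega(x,J;u)f(x-v_{J}).
\end{align*}
\end{definition}

Suppose that
\begin{align}\label{eq:special}
(\kappa_{0},\kappa_{1},\kappa_{2},\kappa_{3})=(1,0,\alpha,1-\beta).
\end{align}
Then $b_{n,j}=1$, so \eqref{eq:nondeg} holds, and
$\Omega_{n}(r,l;u+c_{n})=\prod_{j<l}(u+\beta^{j}c_{n}-\alpha[j])$.
Since $\sum_{j<m}[j]=\sum_{j<m}\beta^{j}(m-1-j)$, we get
\begin{align}\label{eq:H1}
H_{1}=\sum_{i=1}^{k}\beta^{d_{i}^{-}}(t_{i}-\alpha d_{i}^{+}).
\end{align}
For $c=0$ this is \eqref{eq:H-old}.
For general $\kappa$ and $c=0$, the formula for $(H_{1}f)(x)$ becomes that of \cite{T2}
when $L$ is large compared with the differences $x_{i}-x_{j}$.

The order $\prec_{x}$ depends on how often the particles have gone around the ring.
To obtain a system of $k$ distinct species on the ring, we replace it in
Definition \ref{def:H} by the relation ``$x_{i}\equiv x_{j}$ modulo $L$ and $i<j$''.
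Denote the resulting operator by $H^{\circ}(u)=\sum_{r}u^{k-r}H^{\circ}_{r}$.
Its coefficients are periodic, so for $\tau\in(\C^{\times})^{k}$ it acts on
the $L^{k}$-dimensional space
\begin{align*}
F_{\tau}:=\{f\in F(X)\mid f(x-Lv_{i})=\tau_{i}f(x)\ \ (x\in X,\ 1\le i\le k)\}.
\end{align*}
The coefficients of $H(u)$ and $H^{\circ}(u)$ coincide on the fundamental domain
\begin{align*}
X_{0}:=\{x\in X\mid -L<x_{i}\le0\ \ (1\le i\le k)\}.
\end{align*}
The two operators also agree on the $\widehat{W}$-invariant functions considered in \cite{T1}.

\section{Integral-reflection operators}\label{sec:refl}

\subsection{Affine Hecke algebra}

Let $\widehat{\mathcal{H}}$ be the algebra generated by $T_{0},\ldots,T_{k-1}$ and $\omega^{\pm1}$,
subject to the braid relations of $W$ and
\begin{align*}
(T_{i}-1)(T_{i}+\beta)=0,\qquad \omega T_{i+1}=T_{i}\omega\qquad(i\in\Z/k\Z).
\end{align*}
For $w=\pi^{-n}s_{i_{1}}\cdots s_{i_{m}}$ with $s_{i_{1}}\cdots s_{i_{m}}$ reduced,
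put $T_{w}:=\omega^{n}T_{i_{1}}\cdots T_{i_{m}}$.
These elements form a basis of $\widehat{\mathcal{H}}$. Put
\begin{align*}
Y_{i}:=\beta^{i-1}T_{i}\cdots T_{k-1}\,\omega\,T_{1}^{-1}\cdots T_{i-1}^{-1}\qquad(1\le i\le k).
\end{align*}
We use Bernstein's presentation \cite[Section 3]{Lu}.
The $Y_{i}$ commute, the elements $Y^{a}T_{w}$ $(a\in\Z^{k},\,w\in W_{0})$
form a basis of $\widehat{\mathcal{H}}$, and
\begin{align}\label{eq:bernstein}
T_{i}\,g(Y)-(s_{i}g)(Y)\,T_{i}=(1-\beta)\,Y_{i}\,(\partial_{i}g)(Y)\qquad(1\le i<k)
\end{align}
for every Laurent polynomial $g(y_{1},\ldots,y_{k})$.
Here $\partial_{i}g:=(g-s_{i}g)/(y_{i}-y_{i+1})$,
and we use the same symbol for other sets of variables.
Induction on $r$ gives
\begin{align}\label{eq:Yprod}
Y_{r}\cdots Y_{1}=\beta^{r(r-1)/2}
(T_{r}\cdots T_{k-1})(T_{r-1}\cdots T_{k-2})\cdots(T_{1}\cdots T_{k-r})\,\omega^{r}.
\end{align}

\subsection{Integral-reflection operators}

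Define rational functions $\psi_{n}$ $(n\in\Z)$ and a polynomial $\phi$ by
\begin{align*}
\psi_{0}=1,\qquad\psi_{n-1}(z)=(z-c_{n})\psi_{n}(z),\qquad\phi(z):=\prod_{n=1}^{L}(z-c_{n}).
\end{align*}
Then $\psi_{n-L}=\phi\psi_{n}$, and $\psi_{-n}$ is a monic polynomial of degree $n$ for $n\ge0$.
Hence the products $\psi_{x}:=\prod_{i}\psi_{x_{i}}(z_{i})$ $(x\in X)$ form a basis of
\begin{align*}
\cP:=\C[z_{1},\ldots,z_{k}][(\phi(z_{1})\cdots\phi(z_{k}))^{-1}].
\end{align*}
The ring $\cP$ is free of rank $k!$ over its subring $\Lambda$ of symmetric elements.
The pairing $(f,\psi_{x}):=f(x)$ identifies $F(X)$ with the dual space of $\cP$,
and $t_{i}$ is the transpose of multiplication by $z_{i}$.

Put $K(z,z'):=z-z'+\kappa(z,z')$ and define operators on $\cP$ by
\begin{gather*}
T_{i}:=s_{i}-\kappa(z_{i},z_{i+1})\partial_{i}=1-K(z_{i},z_{i+1})\partial_{i}\qquad(1\le i<k),\\
(\omega g)(z_{1},\ldots,z_{k}):=\phi(z_{k})\,g(z_{k},z_{1},\ldots,z_{k-1}).
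\end{gather*}
The $T_{i}$ are the operators of Lascoux and Sch\"utzenberger.
They satisfy the braid relations and $(T_{i}-1)(T_{i}+\beta)=0$;
see \cite{LS} and \cite[Proposition 2.3]{T2}, where $z_{i}=e^{-v_{i}}$.
From the definitions, $\omega T_{i+1}=T_{i}\omega$ for $1\le i\le k-2$.
Also $\omega^{2}T_{1}=T_{k-1}\omega^{2}$, because $T_{k-1}$ commutes with $\phi(z_{k-1})\phi(z_{k})$.
With $T_{0}:=\omega T_{1}\omega^{-1}$ we thus get a $\Lambda$-linear action of
$\widehat{\mathcal{H}}$ on $\cP$.
Note that $\omega\psi_{x}=\psi_{\pi^{-1}x}$.

The \emph{integral-reflection operator} $Q_{i}$ $(0\le i<k)$ on $F(X)$ is the transpose of $T_{i}$.
For $w\in W$ we write $Q_{w}$ for the product of the $Q_{i}$ along a reduced expression of $w$;
it is the transpose of $T_{w^{-1}}$.
In the case \eqref{eq:special} with $c=0$ these are the operators of \cite{T1}.

\begin{lem}\label{lem:E}
There are elements $E_{x}\in\cP$ $(x\in X)$ such that
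$E_{wy}=T_{w}\psi_{y}$ for all $y\in X_{+}$ and $w\in\widehat{W}$.
They satisfy $\omega E_{x}=E_{\pi^{-1}x}$ and
\begin{align}\label{eq:TE}
T_{i}E_{x}=
\begin{cases}
E_{s_{i}x}&(a_{i}(x)\ge0),\\
\beta E_{s_{i}x}+(1-\beta)E_{x}&(a_{i}(x)<0).
\end{cases}
\end{align}
\end{lem}

\begin{proof}
We must show that $T_{w}\psi_{y}$ depends only on $wy$.
As $\pi$ preserves $X_{+}$ and $\omega\psi_{y}=\psi_{\pi^{-1}y}$, we may assume $w\in W$.
If $a_{i}(y)=0$ then $T_{i}\psi_{y}=\psi_{y}$.
This is clear for $i\ge1$ and follows by conjugation with $\omega$ for $i=0$.
So $w$ may be replaced by the shortest element of its coset modulo the stabilizer of $y$,
which proves the claim.

The formula for $\omega E_{x}$ is immediate.
If $a_{i}(x)\ge0$, we can write $x=wy$ with $w\in W$ and $\ell(s_{i}w)>\ell(w)$,
which gives the first case of \eqref{eq:TE}.
The second follows from the quadratic relation.
\end{proof}

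Exchange relations of this kind, for the finite Weyl group, are satisfied by
the non-symmetric spin Hall--Littlewood functions of \cite{BW}.

We will sometimes regard the $\kappa_{i}$ and $c_{1},\ldots,c_{L}$ as indeterminates.
Let $\cR$ be the polynomial ring in them, with $\beta$ and the $b_{n,j}$ $(j<k)$ inverted.
All of the above makes sense over the domain $\cR$, and
non-degenerate parameters are the same as $\C$-algebra homomorphisms $\cR\to\C$.
The \emph{free specialization} is $\kappa_{0}=\cdots=\kappa_{3}=0$.
There $T_{i}=s_{i}$ $(1\le i<k)$, $E_{x}=\psi_{x}$, and $Y_{i}$ is multiplication by $\phi(z_{i})$.

\section{Propagation operator}\label{sec:main}

As in \cite{T1}, the propagation operator $G\colon F(X)\to F(X)$ is defined by
\begin{align*}
G(f)(x):=(Q_{w_{x}}f)(w_{x}x)=(f,E_{x}).
\end{align*}
We write $e_{r}$ for the elementary symmetric polynomials.

\begin{thm}\label{thm:main}
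The operator $G$ is bijective if and only if the parameters are non-degenerate.
In that case
\begin{align}\label{eq:main}
H(u)\,G=G\,\prod_{i=1}^{k}(u+t_{i}).
\end{align}
Consequently $H_{1},\ldots,H_{k}$ commute, and $G$ maps each eigenspace of $\sum_{i}t_{i}$
isomorphically onto the eigenspace of $H_{1}$ with the same eigenvalue.
For $p\in\C^{k}$, the space of solutions $f\in F(X)$ of $H_{r}f=e_{r}(p)f$ $(1\le r\le k)$
has dimension $k!$ if $\prod_{i}\phi(p_{i})\not=0$, and is zero otherwise.
\end{thm}

The proof rests on a lemma about $m\le k$ particles at a single site $n$.
Put $y_{i}:=z_{i}-c_{n}$ and drop the index $n$ from $\alpha_{n},\nu_{n},b_{n,j}$.
In the shifted variables the polynomial $K$ is
\begin{align*}
K_{n}(y,y')=\alpha+(1+\nu)y-(\beta-\nu)y'+\gamma yy',
\end{align*}
and $\alpha\gamma=\nu(1-\beta+\nu)$. Therefore
\begin{align}\label{eq:rec}
b_{j+1}=(1+\nu)b_{j}-\alpha\gamma[j],\qquad[j+1]=b_{j}+(\beta-\nu)[j].
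\end{align}
Let $\cV_{m}$ be the module of polynomials in $y_{1},\ldots,y_{m}$ of degree at most one
in each variable. It is stable under $T_{1},\ldots,T_{m-1}$.
As in Lemma \ref{lem:E}, there are $M_{\varepsilon}\in\cV_{m}$ $(\varepsilon\in\{0,1\}^{m})$
determined by
\begin{align*}
M_{(0^{l},1^{r})}=y_{l+1}\cdots y_{m},\qquad
M_{s_{i}\varepsilon}=T_{i}M_{\varepsilon}\quad\text{if }\varepsilon_{i}\le\varepsilon_{i+1}.
\end{align*}
They satisfy
\begin{align}\label{eq:M-ends}
M_{(0,\varepsilon')}=M_{\varepsilon'}(y_{2},\ldots,y_{m}),\qquad
M_{(\varepsilon',1)}=M_{\varepsilon'}(y_{1},\ldots,y_{m-1})\,y_{m}.
\end{align}
Put $|\varepsilon|:=\sum_{i}\varepsilon_{i}$ and
$\iota(\varepsilon):=\#\{i<j\mid\varepsilon_{i}=0,\ \varepsilon_{j}=1\}$.

\begin{lem}\label{lem:local}
{\rm(1)} Over $\cR$ the $M_{\varepsilon}$ form a basis of $\cV_{m}$, and
\begin{align}\label{eq:local}
\prod_{i=1}^{m}(u+y_{i})=\sum_{\varepsilon}\beta^{\iota(\varepsilon)}\,
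\Omega_{n}(|\varepsilon|,m-|\varepsilon|;u)\,M_{\varepsilon}.
\end{align}
{\rm(2)} For complex parameters with $b_{j}=0$ for some $j<m$,
the $M_{\varepsilon}$ are linearly dependent.
\end{lem}

Formula \eqref{eq:local} is a Hecke algebra counterpart of the
non-commutative binomial formula in \cite{P}. We give a direct proof.

\begin{proof}
\emph{Step 1: the basis property.}
Let $U$ be the span of the $M_{\varepsilon}$. It is stable under the $T_{i}$.
Since $\cV_{m}$ is free of rank $2^{m}$, it suffices to prove $U=\cV_{m}$.
We use induction on $m$, the case $m=1$ being trivial.
Put $q_{j}(y):=b_{j}+\gamma[j]y$.
For $j<m$ the polynomials $q_{j}(y)$ and $y$ form a basis of $\cV_{1}$.
By \eqref{eq:rec},
\begin{align}\label{eq:Kq}
b_{j-1}K_{n}(y,y')=q_{j-1}(y)\,(\alpha-(\beta-\nu)y')+y\,q_{j}(y').
\end{align}
Let $U_{j}$ consist of the products of $q_{j-1}(y_{j})$ with elements of $\cV_{m}$
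not involving $y_{j}$.
Since $q_{0}=1$, the induction hypothesis and \eqref{eq:M-ends} give $U_{1}\subset U$.
Suppose that $j<m$ and $U_{j}\subset U$, and let $g\in\cV_{m}$ involve neither $y_{j}$ nor $y_{j+1}$.
Then $U$ contains
\begin{align*}
(T_{j}-1)\bigl(q_{j-1}(y_{j})y_{j+1}g\bigr)=b_{j-1}K_{n}(y_{j},y_{j+1})g.
\end{align*}
By \eqref{eq:Kq} it contains $y_{j}q_{j}(y_{j+1})g$.
It also contains $q_{j-1}(y_{j})q_{j}(y_{j+1})g\in U_{j}$. Hence $U_{j+1}\subset U$.
Finally $U_{1},\ldots,U_{m}$ and $y_{1}\cdots y_{m}=M_{(1^{m})}$ span $\cV_{m}$.

\emph{Step 2: dual functionals.}
This step is valid for arbitrary parameters.
Define functionals on $\cV_{1}$ by
\begin{align*}
\lambda_{j}(a+a'y):=a'b_{j}-a\gamma[j],\qquad\mu_{j}(a+a'y):=ab_{j}-a'\alpha[j].
\end{align*}
By \eqref{eq:rec}, applying $\lambda_{j}$ to the first variable of $K_{n}(y,y')$
gives $q_{j+1}(y')$, and applying $\mu_{j}$ to the second gives $\alpha[j+1]+b_{j+1}y$.
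So $\lambda_{j}\otimes\lambda_{j+1}$ and $\mu_{j+1}\otimes\mu_{j}$ annihilate $K_{n}$.
For $r+l=m$ consider the functional
\begin{align*}
\chi_{r}:=\lambda_{0}\otimes\cdots\otimes\lambda_{r-1}\otimes\mu_{l-1}\otimes\cdots\otimes\mu_{0}
\end{align*}
on $\cV_{m}$. Then $\chi_{r}T_{i}=\chi_{r}$ for $i\not=r$.
Thus $\chi_{r}(M_{\varepsilon})$ does not change if we permute the first $r$,
or the last $l$, entries of $\varepsilon$.
Since $\lambda_{0}(1)=\mu_{0}(y)=0$, we see from \eqref{eq:M-ends} that
\begin{align}\label{eq:vanish}
\chi_{r}(M_{\varepsilon})=0\qquad\text{unless }\varepsilon=(1^{r},0^{l}).
\end{align}

Under the assumption of (2) we also have $\chi_{m}(M_{(1^{m})})=b_{0}\cdots b_{m-1}=0$.
No $\lambda_{j}$ is zero.
Indeed, $b_{j}=0$ forces $\nu[j]\not=0$, and if moreover $\gamma=0$ then
$\nu=\beta-1$ and $b_{j}=\beta^{j}\not=0$.
So the non-zero functional $\chi_{m}$ annihilates all $2^{m}$ elements $M_{\varepsilon}$.
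This proves (2).

\emph{Step 3: the expansion.}
We work over the fraction field of $\cR$ and write
$\prod_{i}(u+y_{i})=\sum_{\varepsilon}A_{\varepsilon}(u)M_{\varepsilon}$.
The left hand side is fixed by each $T_{i}$, so
$A_{\varepsilon}=\beta A_{s_{i}\varepsilon}$ when $\varepsilon_{i}<\varepsilon_{i+1}$.
Hence $A_{\varepsilon}=\beta^{\iota(\varepsilon)}A_{(1^{r},0^{l})}$ with $r=|\varepsilon|$.
Applying $\chi_{r}$ and using \eqref{eq:vanish}, we find
$A_{(1^{r},0^{l})}=\theta_{r}N_{r,l}$, where $\theta_{r}$ does not depend on $u$ and
\begin{align*}
N_{r,l}:=\prod_{j<r}(b_{j}-\gamma[j]u)\prod_{j<l}(b_{j}u-\alpha[j]).
\end{align*}
Put $y_{*}:=-\nu/\gamma$. Then $K_{n}(y_{*},y_{*})=0$, so
$M_{\varepsilon}(y_{*},\ldots,y_{*})=y_{*}^{|\varepsilon|}$ and
\begin{align*}
(u+y_{*})^{m}=\sum_{r=0}^{m}\qbin{m}{r}y_{*}^{r}\,\theta_{r}N_{r,m-r}.
\end{align*}
On the other hand, from $\gamma y_{*}=-\nu$ and $\alpha=-(1-\beta+\nu)y_{*}$ we get
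\begin{align*}
(b_{l}u-\alpha[l])+\beta^{l}y_{*}(b_{r}-\gamma[r]u)=b_{r+l}(u+y_{*}).
\end{align*}
Together with $\qbin{m+1}{r}=\qbin{m}{r}+\beta^{m+1-r}\qbin{m}{r-1}$,
this gives by induction on $m$
\begin{align*}
b_{0}\cdots b_{m-1}(u+y_{*})^{m}=\sum_{r=0}^{m}\qbin{m}{r}y_{*}^{r}N_{r,m-r}.
\end{align*}
The $m+1$ polynomials $N_{r,m-r}$ are linearly independent,
since they become $u^{m-r}$ in the free specialization.
Therefore $\theta_{r}=(b_{0}\cdots b_{m-1})^{-1}$, which is \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $x\in X_{+}$ with $a_{0}(x)>0$.
Then $x_{i}\equiv x_{j}$ modulo $L$ only if $x_{i}=x_{j}$.
The clusters $\Gamma_{n}:=\{i\mid x_{i}=n\}$ are intervals, on which $\prec_{x}$ is the usual order.
We claim that
\begin{align}\label{eq:factor}
E_{x-\varepsilon}=\psi_{x}\prod_{n}M_{\varepsilon|_{\Gamma_{n}}}
\bigl((z_{i}-c_{n})_{i\in\Gamma_{n}}\bigr)\qquad(\varepsilon\in\{0,1\}^{k}),
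\end{align}
where the $n$-th factor is formed with $K_{n}$.
If $\varepsilon$ is weakly increasing on each cluster, then $x-\varepsilon\in X_{+}$
and both sides equal $\psi_{x-\varepsilon}$.
The general case follows from \eqref{eq:TE} by applying operators $T_{i}$ with
$i,i+1$ in one cluster, because these commute with multiplication by $\psi_{x}$
and by the factors of the other clusters.

If $b_{n,j}=0$ for some $j<k$, take $x=(n,\ldots,n)$.
By \eqref{eq:factor} and Lemma \ref{lem:local}(2) the $E_{x-\varepsilon}$ are linearly dependent,
so $G$ is not surjective.

Next we work over $\cR$. Let $U$ be the span of all $E_{x}$.
It is an $\widehat{\mathcal{H}}$-submodule of $\cP$.
Let $\cV$ be the module of polynomials of degree at most one in each $z_{i}$.
We show that for all $x\in X$
\begin{align}\label{eq:pieri}
\cV E_{x}\subset U,\qquad
\prod_{i=1}^{k}(u+z_{i})\,E_{x}=\sum_{J}\Omega(x,J;u)E_{x-v_{J}}.
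\end{align}
For $x\in X_{+}$ with $a_{0}(x)>0$, both statements follow from \eqref{eq:factor}
and Lemma \ref{lem:local}(1).
By Lemma \ref{lem:moves} it remains to see that they are preserved by moves.
The same lemma shows that $\Omega(x,J;u)$ is unchanged if $x$ is moved and $J$ is relabeled.
For the moves $\pi^{\pm1}$ it is therefore enough to apply $\omega^{\mp1}$ to \eqref{eq:pieri}.

Suppose that $1\le j<k$ and $a_{j}(x)>0$.
Then $a_{j}(x-v_{J})\ge0$ for every $J$, so $T_{j}E_{x-v_{J}}=E_{s_{j}x-v_{s_{j}J}}$.
Applying $T_{j}$ gives the second statement for $s_{j}x$.
For the first, let $g\in\cV$. Then
\begin{align*}
g\,E_{s_{j}x}=T_{j}\bigl((s_{j}g)E_{x}\bigr)-\kappa(z_{j},z_{j+1})(\partial_{j}g)E_{x}.
\end{align*}
Since $\partial_{j}g$ does not involve $z_{j}$ or $z_{j+1}$, we have
$\kappa(z_{j},z_{j+1})\partial_{j}g\in\cV$, and the right hand side lies in $U$.
This proves \eqref{eq:pieri}.

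Thus $U$ is stable under multiplication by each $z_{i}$.
It contains $\omega^{-kN}E_{0}=\prod_{i}\phi(z_{i})^{-N}$ for all $N$, and so $U=\cP$.
For a finite set $X'\subset X$, consider the matrix of coefficients of $\psi_{y}$ in $E_{x}$
$(x,y\in X')$.
Its determinant becomes $1$ in the free specialization, so it is a non-zero element of the domain $\cR$.
Hence the $E_{x}$ are linearly independent and form an $\cR$-basis of $\cP$.
A basis remains a basis under any homomorphism $\cR\to\C$.
Therefore $G$ is bijective for all non-degenerate parameters.

Pairing the identity in \eqref{eq:pieri} with $f$ gives \eqref{eq:main}.
Finally, $G$ identifies the joint eigenspace attached to $p$ with the dual of
$\cP/\sum_{r}(e_{r}(z)-e_{r}(p))\cP$.
This quotient is zero if $\prod_{i}\phi(p_{i})=0$, because $\prod_{i}\phi(z_{i})$ is a unit.
Otherwise it has dimension $k!$, because $\cP$ is free of rank $k!$ over $\Lambda$.
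\end{proof}

\section{Bethe wave functions}\label{sec:bethe}

From now on the parameters are non-degenerate.
Fix $\tau\in(\C^{\times})^{k}$ and put $\xi_{i}:=\beta^{i-1}\tau_{i}$.

\subsection{Completeness}

Let $C(z,z'):=K(z,z')/(z-z')$ and
\begin{align*}
D_{r}(z):=\beta^{r(r-1)/2}\sum_{|J|=r}\ \prod_{i\in J}\phi(z_{i})
\prod_{i\in J,\,j\notin J}C(z_{i},z_{j})\qquad(1\le r\le k).
\end{align*}
This function is symmetric and has at most simple poles along the diagonals,
so it is a polynomial. Our Bethe equations are
\begin{align}\label{eq:bethe}
D_{r}(p)=e_{r}(\xi)\qquad(1\le r\le k),
\end{align}
regarded as equations on $\C^{k}/\mathfrak{S}_{k}$. Their coordinate ring is
\begin{align*}
\cB:=\C[z_{1},\ldots,z_{k}]^{\mathfrak{S}_{k}}/(D_{1}-e_{1}(\xi),\ldots,D_{k}-e_{k}(\xi)).
\end{align*}
The multiplicity of a solution is the dimension of the local ring of $\cB$ at it.
Since $D_{k}=\beta^{k(k-1)/2}\prod_{i}\phi(z_{i})$ and $e_{k}(\xi)\not=0$, we also have
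$\cB=\Lambda/\cJ$, where $\cJ$ is generated by the $D_{r}-e_{r}(\xi)$.

We impose the condition
\begin{align}\label{eq:twist}
\xi_{i}\not=\beta\xi_{j}\qquad(1\le i<j\le k).
\end{align}
When all $\tau_{i}$ are equal, in particular for the periodic boundary condition,
it says that $\beta^{m}\not=1$ for $1\le m\le k$.
Let $w_{0}$ be the longest element of $W_{0}$ and put
\begin{align*}
\cS:=\sum_{w\in W_{0}}\beta^{\ell(w_{0})-\ell(w)}T_{w},\qquad
\Pi(y):=\prod_{1\le i<j\le k}\frac{y_{i}-\xi_{j}}{\xi_{i}-\beta\xi_{j}}.
\end{align*}
The \emph{Bethe wave function} $h_{p}\in F_{\tau}$ is defined by
\begin{align}\label{eq:hp}
h_{p}(x):=\bigl(\cS\,\Pi(Y)E_{x}\bigr)(p)\qquad(x\in X_{0}).
\end{align}
The right hand side is a symmetric polynomial in $p$.
If $p$ is a solution of \eqref{eq:bethe} with distinct entries, then $h_{p}=G(f)$ on $X_{0}$
for a linear combination $f$ of the plane waves $x\mapsto\psi_{x}(\sigma p)$,
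$\sigma\in\mathfrak{S}_{k}$.

\begin{thm}\label{thm:complete}
Assume \eqref{eq:nondeg} and \eqref{eq:twist}.
\begin{enumerate}
\item We have $\dim\cB=L^{k}$, and there is an isomorphism $F_{\tau}\simeq\cB^{*}$
under which $H^{\circ}_{r}$ is the transpose of multiplication by $e_{r}(z)$.
In particular the $H^{\circ}_{r}$ generate a maximal commutative subalgebra of
$\mathrm{End}\,F_{\tau}$ isomorphic to $\cB$.
\item The system $H^{\circ}_{r}f=e_{r}(p)f$ $(1\le r\le k)$ has a non-zero solution in $F_{\tau}$
if and only if $p$ satisfies \eqref{eq:bethe}.
In that case $h_{p}(0)=1$ and the solution space is $\C h_{p}$.
The dimension of the generalized joint eigenspace is the multiplicity of $p$.
\item The $H^{\circ}_{r}$ are simultaneously diagonalizable if and only if
all solutions of \eqref{eq:bethe} are simple, and then the $h_{p}$ form a basis of $F_{\tau}$.
For any fixed non-degenerate $\kappa$ and $c$, this holds for $\tau$ in a non-empty Zariski open set.
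\end{enumerate}
\end{thm}

We need three lemmas, none of which uses \eqref{eq:twist}.
The first one is where the bijectivity of $G$ enters.
Consider the $\Lambda$-module
\begin{align*}
\cM:=\cP\Big/\sum_{i=1}^{k}(Y_{i}-\xi_{i})\cP.
\end{align*}

\begin{lem}\label{lem:free}
The $E_{x}$ $(x\in X_{0})$ form a basis of $\cP$ over $\C[Y_{1}^{\pm1},\ldots,Y_{k}^{\pm1}]$.
The map $\cM^{*}\to F_{\tau}$ which sends $\chi$ to the function with values $\chi(E_{x})$ on $X_{0}$
is an isomorphism.
Under it $H^{\circ}(u)$ is the transpose of multiplication by $\prod_{i}(u+z_{i})$.
\end{lem}

\begin{proof}
Each $\widehat{W}$-orbit contains exactly one weakly decreasing $y\in X_{0}$.
This point lies in $X_{+}$, and its stabilizer in $\widehat{W}$ is a standard parabolic subgroup of $W_{0}$.
Let $\mathcal{H}_{y}$ be the Hecke algebra of this subgroup, acting on $\C$ by $T_{i}\mapsto1$.
The map $\widehat{\mathcal{H}}\otimes_{\mathcal{H}_{y}}\C\to\cP$, $T\otimes1\mapsto T\psi_{y}$,
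sends the basis indexed by the shortest coset representatives to $\{E_{x}\}_{x\in\widehat{W}y}$.
By Theorem \ref{thm:main} the $E_{x}$ form a basis of $\cP$,
so $\cP$ is the direct sum of these induced modules.
By Bernstein's basis, each summand is free over $\C[Y^{\pm1}]$ on $\{E_{x}\}_{x\in W_{0}y}$.
This proves the first two statements.

Let $x\in\{-L,\ldots,0\}^{k}$ with $x_{i}=0$, and let $x'$ be $x$ with the $i$-th entry deleted.
By Lemma \ref{lem:E},
\begin{align*}
E_{x}=T_{i-1}\cdots T_{1}E_{(0,x')},\quad
\omega E_{(0,x')}=E_{(x',-L)},\quad
T_{i}\cdots T_{k-1}E_{(x',-L)}=E_{x-Lv_{i}}.
\end{align*}
Hence $Y_{i}E_{x}=\beta^{i-1}E_{x-Lv_{i}}$, and $E_{x-Lv_{i}}=\tau_{i}E_{x}$ in $\cM$.
So the function $f\in F_{\tau}$ attached to $\chi$ satisfies $f(x)=\chi(E_{x})$
on all of $\{-L,\ldots,0\}^{k}$.
The last statement follows by applying $\chi$ to the identity in \eqref{eq:pieri} for $x\in X_{0}$.
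\end{proof}

The next lemma is the usual symmetrization formula of Hall--Littlewood theory,
adapted to our operators.
We use the standard relations $T_{i}\cS=\cS T_{i}=\cS$ $(1\le i<k)$ and $\cS1=[k]!$.

\begin{lem}\label{lem:sym}
For $g\in\cP$ we have
$\cS g=\sum_{\sigma\in\mathfrak{S}_{k}}\sigma\bigl(g\prod_{i<j}C(z_{j},z_{i})\bigr)$.
If $g$ is symmetric in the first $k-r$ and in the last $r$ variables, then
\begin{align}\label{eq:coset}
\cS g=[r]!\,[k-r]!\sum_{|J|=r}g(z_{J^{c}};z_{J})\prod_{i\in J,\,j\notin J}C(z_{i},z_{j}).
\end{align}
\end{lem}

\begin{proof}
We may work over $\cR$, where $K\not=0$.
Write $\cS=\sum_{\sigma}\sigma\circ f_{\sigma}$ with rational functions $f_{\sigma}$.
From $(T_{i}-1)\cS=0$ we get $s_{i}\cS=\cS$, so all $f_{\sigma}$ are equal.
Only $T_{w_{0}}$ contributes to $f_{w_{0}}$.
Since $T_{i}=s_{i}\circ C(z_{i+1},z_{i})+1-C(z_{i},z_{i+1})$,
we find $f_{w_{0}}=\prod_{i<j}C(z_{j},z_{i})$.
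To obtain \eqref{eq:coset}, sum first over $\mathfrak{S}_{k-r}\times\mathfrak{S}_{r}$
and use the case $g=1$ in $k-r$ and in $r$ variables.
\end{proof}

On $\C[y_{1},\ldots,y_{k}]$ put $T_{i}':=1-(\beta y_{i}-y_{i+1})\partial_{i}$.
By \eqref{eq:bernstein},
\begin{align}\label{eq:Tprime}
T_{i}\,g(Y)1=(T_{i}'g)(Y)1,\qquad\cS\,g(Y)\,T_{i}=\cS\,(T_{i}'g)(Y).
\end{align}
The $T_{i}'$ are the operators $T_{i}$ for $(\kappa_{0},\ldots,\kappa_{3})=(0,\beta-1,1,0)$.
So Lemma \ref{lem:sym} gives
\begin{align}\label{eq:satake}
\cS\,g(Y)1=(\cS'g)(Y)1,\qquad
\cS'g:=\sum_{\sigma\in\mathfrak{S}_{k}}\sigma\Bigl(g\prod_{i<j}\frac{y_{i}-\beta y_{j}}{y_{i}-y_{j}}\Bigr).
\end{align}

\begin{lem}\label{lem:center}
The element $e_{r}(Y)$ acts on $\cP$ as multiplication by $D_{r}$.
\end{lem}

\begin{proof}
We work over $\cR$.
The Hall--Littlewood polynomial of a single column is $e_{r}$ \cite[III (2.8)]{Mac}, that is,
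$\cS'(y_{1}\cdots y_{r})=[r]!\,[k-r]!\,e_{r}(y)$.
By \eqref{eq:satake} and \eqref{eq:Yprod},
\begin{align*}
[r]!\,[k-r]!\,e_{r}(Y)1=\cS\,Y_{1}\cdots Y_{r}1
=\beta^{r(r-1)/2}\cS\bigl(\phi(z_{k-r+1})\cdots\phi(z_{k})\bigr).
\end{align*}
So $e_{r}(Y)1=D_{r}$ by \eqref{eq:coset}.

The operator $e_{r}(Y)-D_{r}$ is $\Lambda$-linear and commutes with the $Y_{i}$.
Hence it annihilates the $k!$ elements $Y^{a}1$ with $0\le a_{i}\le k-i$.
In the free specialization these are the monomials $\prod_{i}\phi(z_{i})^{a_{i}}$
in the algebraically independent elements $\phi(z_{i})$,
and $\det(\sigma(Y^{a}1))_{\sigma,a}$ is non-zero there.
Thus this determinant is non-zero over $\cR$, and the $Y^{a}1$ are linearly independent over $\Lambda$.
Since $\cP$ is free of rank $k!$ over the domain $\Lambda$, the operator is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Let $\mathfrak{i}\subset\C[y_{1},\ldots,y_{k}]$ be the ideal generated by the $e_{r}(y)-e_{r}(\xi)$.
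It has codimension $k!$, and the $y_{i}$ are invertible modulo $\mathfrak{i}$.
By Lemma \ref{lem:center} we have $\cJ\cP=\mathfrak{i}(Y)\cP$.
So $\dim\cP/\cJ\cP=k!\,L^{k}$ by Lemma \ref{lem:free}.
As $\cP$ is free of rank $k!$ over $\Lambda$, we conclude that $\dim\cB=L^{k}=\dim\cM$.

Next we show that
\begin{align}\label{eq:Pi}
(y_{i}-\xi_{i})\Pi(y)\in\mathfrak{i}\quad(1\le i\le k),\qquad(\cS'\Pi)(\xi)=1.
\end{align}
Suppose first that the $\xi_{i}$ are distinct.
Then $\mathfrak{i}$ is the vanishing ideal of the $k!$ rearrangements of $\xi$.
The polynomial $\Pi$ vanishes at all of them except $\xi$,
because a permutation $\sigma\not=1$ has $\sigma(i)>i$ for some $i$.
Both claims follow.
For general $\xi$, clear the denominator of $\Pi$, and expand $(y_{i}-\xi_{i})\Pi$ in a fixed basis of
$\C[y]$ over the symmetric polynomials.
The first claim says that the coefficients vanish at $y=\xi$.
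So both claims are polynomial identities in $\xi$, and they hold in general.

Consider the $\Lambda$-linear map
\begin{align*}
\Phi\colon\cP\to\cB,\qquad\Phi(g):=\cS\,\Pi(Y)g\ \bmod\cJ.
\end{align*}
By \eqref{eq:Pi} and Lemma \ref{lem:center}, $\Pi(Y)(Y_{i}-\xi_{i})\cP\subset\cJ\cP$.
Hence $\Phi$ factors through $\cM$.
By \eqref{eq:satake} and Lemma \ref{lem:center}, $\Phi(1)=(\cS'\Pi)(\xi)=1$.
Thus $\Phi\colon\cM\to\cB$ is surjective, and by the equality of dimensions it is an isomorphism.
Together with Lemma \ref{lem:free} this proves (1),
since the regular representation of a commutative algebra is its own commutant.

A joint eigenvector in $\cB^{*}$ is a functional which vanishes on a maximal ideal.
It is therefore a multiple of the evaluation at a solution $p$ of \eqref{eq:bethe}.
This evaluation corresponds to $h_{p}$, and $h_{p}(0)=\Phi(1)(p)=1$.
The generalized joint eigenspaces are the duals of the local factors of $\cB$.
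This proves (2) and the first part of (3).
The last part of (3) is generic smoothness for the polynomial map
$(D_{1},\ldots,D_{k})\colon\C^{k}/\mathfrak{S}_{k}\simeq\C^{k}\to\C^{k}$.
\end{proof}

\subsection{Identical particles}

Let $I\subset\{1,\ldots,k-1\}$ and suppose that $\tau_{i}=\tau_{i+1}$ for $i\in I$.
Let $F_{\tau}^{I}\subset F_{\tau}$ consist of the functions invariant under $s_{i}$ $(i\in I)$.
This is the system in which the particles $i$ and $i+1$ belong to the same species for each $i\in I$.
Put
\begin{align*}
R_{I}(y):=\prod_{\substack{1\le j\le k\\ j-1\notin I}}(y-\xi_{j}),\qquad
B_{m}:=\cS\,R_{I}(Y_{1})z_{1}^{m}\in\Lambda\quad(0\le m<k).
\end{align*}

\begin{thm}\label{thm:species}
Assume \eqref{eq:nondeg} and $[k]!\not=0$.
The space $F_{\tau}^{I}$ is stable under $H^{\circ}(u)$.
In each of the following cases it is isomorphic to the dual of the indicated algebra $\cB_{I}$,
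with $H^{\circ}_{r}$ acting as the transpose of multiplication by $e_{r}(z)$.
In particular its joint eigenspaces are one-dimensional and correspond bijectively to
the points $p$ of $\mathrm{Spec}\,\cB_{I}$.
\begin{enumerate}
\item If \eqref{eq:twist} holds and the $\xi_{i}$ are distinct, then
$\cB_{I}=\cB/(B_{0},\ldots,B_{k-1})$. The eigenfunction attached to $p$ is $h_{p}$.
\item If $I=\{1,\ldots,k-1\}$, then $\cB_{I}=\Lambda/(B_{0},\ldots,B_{k-1})$ and
\begin{align}\label{eq:Bm}
B_{m}=[k-1]!\sum_{i=1}^{k}z_{i}^{m}
\Bigl(\phi(z_{i})\prod_{j\not=i}C(z_{i},z_{j})-\tau_{1}\prod_{j\not=i}C(z_{j},z_{i})\Bigr).
\end{align}
The eigenfunction attached to $p$ equals $(\cS\psi_{x})(p)/[k]!$ for $x\in X_{0}\cap X_{+}$.
\end{enumerate}
\end{thm}

If all $\tau_{i}$ are equal and $\beta^{m}\not=1$ for $1\le m\le k$, part (1) applies to every $I$.
Part (2) also allows $\beta=1$, and so includes the O'Connell--Yor Hamiltonian
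which motivated \cite{T1}.

\begin{proof}
Let $\chi\in\cM^{*}$, viewed as a functional on $\cP$, and let $i\in I$.
By \eqref{eq:bernstein} and $\xi_{i+1}=\beta\xi_{i}$,
\begin{align*}
\chi\,(T_{i}-1)\,g(Y)=g(s_{i}\xi)\,\chi\,(T_{i}-1)
\end{align*}
for every Laurent polynomial $g$.
By Lemma \ref{lem:free}, $\chi(T_{i}-1)$ is therefore zero if and only if
it vanishes on the $E_{x}$ with $x\in X_{0}$.
By \eqref{eq:TE} this means that the corresponding function is $s_{i}$-invariant.
Hence $F_{\tau}^{I}$ is the dual of the $\Lambda$-module
\begin{align*}
\cM_{I}:=\cP\Big/\Bigl(\sum_{j}(Y_{j}-\xi_{j})\cP+\sum_{i\in I}(T_{i}-1)\cP\Bigr),
\end{align*}
and it is stable under $H^{\circ}(u)$.

We also note that the $B_{m}$ generate the ideal $\cS R_{I}(Y_{1})\cP$ of $\Lambda$.
Indeed, let $\cS_{1}$ be the analogue of $\cS$ for $T_{2},\ldots,T_{k-1}$.
It commutes with $Y_{1}$, so $\cS R_{I}(Y_{1})\cS_{1}=[k-1]!\,\cS R_{I}(Y_{1})$.
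The elements of $\cS_{1}\cP$ are symmetric in $z_{2},\ldots,z_{k}$,
so they lie in $\sum_{m<k}\Lambda z_{1}^{m}$.

(1) The map $\Phi$ identifies $\cM_{I}$ with $\Lambda/\cJ_{1}$, where
$\cJ_{1}:=\cJ+\sum_{i\in I}\cS\,\Pi(Y)(T_{i}-1)\cP$.
We have to show that $\cJ_{1}$ equals $\cJ_{2}:=\cJ+\cS R_{I}(Y_{1})\cP$.
Let $\cJ'$ be any ideal of $\Lambda$ containing $\cJ$, and put
\begin{align*}
\mathfrak{a}:=\{g\in\C[y_{1},\ldots,y_{k}]\mid\cS\,g(Y)\cP\subset\cJ'\}.
\end{align*}
This is an ideal containing $\mathfrak{i}$,
so it is the vanishing ideal of a set $Z$ of rearrangements of $\xi$.
By \eqref{eq:Tprime} it is stable under every $T_{j}'$.
Evaluating $T_{j}'g$ at $\eta\in Z$ for $g\in\mathfrak{a}$, we obtain
\begin{align}\label{eq:swap}
\eta\in Z,\quad\eta_{j+1}\not=\beta\eta_{j}\quad\Longrightarrow\quad s_{j}\eta\in Z.
\end{align}

Let $i\in I$.
The polynomial $(T_{i}'-1)\Pi=(y_{i+1}-\beta y_{i})\partial_{i}\Pi$ vanishes at every rearrangement
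of $\xi$ other than $s_{i}\xi$, and by \eqref{eq:twist} it does not vanish at $s_{i}\xi$.
Thus $\cJ_{1}\subset\cJ'$ if and only if $s_{i}\xi\notin Z$ for all $i\in I$.
On the other hand, $\cJ_{2}\subset\cJ'$ if and only if
no element of $Z$ has first entry $\xi_{i+1}$ with $i\in I$.

These two conditions are equivalent.
If $s_{i}\xi\in Z$, then \eqref{eq:swap} lets us move $\xi_{i+1}$ to the first place,
because $\xi_{i+1}=\beta\xi_{i}\not=\beta\xi_{j}$ for $j<i$.
Conversely, let $\eta\in Z$ begin with $\xi_{i+1}$.
Sort the other entries by increasing index, and then move $\xi_{i+1}$ past $\xi_{1},\ldots,\xi_{i-1}$.
Each step replaces an adjacent pair $(\xi_{b},\xi_{a})$ with $a<b$ by $(\xi_{a},\xi_{b})$,
which is allowed by \eqref{eq:twist} and \eqref{eq:swap}. So $s_{i}\xi\in Z$.
Taking $\cJ'=\cJ_{1}$ and $\cJ'=\cJ_{2}$, we get $\cJ_{1}=\cJ_{2}$.

(2) Modulo $\sum_{i\in I}(T_{i}-1)\cP$ we have $\cS g\equiv[k]!\,g$.
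So $\cS/[k]!$ induces an isomorphism $\cP/\sum_{i\in I}(T_{i}-1)\cP\simeq\Lambda$.
If a functional $\chi$ on $\cP$ satisfies $\chi T_{i}=\chi$ $(i\in I)$ and $\chi Y_{1}=\tau_{1}\chi$,
then $\chi\omega=\tau_{1}\chi$, and hence $\chi Y_{j}=\xi_{j}\chi$ for all $j$.
Therefore
\begin{align*}
\cM_{I}\simeq\Lambda/\cS(Y_{1}-\tau_{1})\cP=\Lambda/(B_{0},\ldots,B_{k-1}),
\end{align*}
and $E_{x}$ is mapped to $\cS E_{x}/[k]!$.
Finally $\cS Y_{1}=\cS\omega$ gives $B_{m}=\cS(\phi(z_{k})z_{k}^{m}-\tau_{1}z_{1}^{m})$,
and \eqref{eq:Bm} follows from \eqref{eq:coset}.
\end{proof}

\subsection{Examples}

Consider first the model of \cite{T1}, that is, \eqref{eq:special} with $c=0$ and all $\tau_{i}=1$.
Then \eqref{eq:bethe} is \eqref{eq:intro}.
For distinct $p_{i}$, the vanishing of the polynomials \eqref{eq:Bm} is equivalent to
\begin{align*}
p_{i}^{L}\prod_{j\not=i}(p_{i}-\beta p_{j}+\alpha)=\prod_{j\not=i}(\beta p_{i}-p_{j}-\alpha)
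\qquad(1\le i\le k).
\end{align*}
These are the Bethe equations of \cite{T1}, and the wave function given there is
$\prod_{i<j}(p_{i}-p_{j})\cdot(\cS\psi_{x})(p)$.
Solutions with coinciding entries cannot be discarded.
For $\alpha=\beta-1$ we have $E_{x}(1,\ldots,1)=1$ for all $x$,
so the constant function is the eigenfunction attached to $p=(1,\ldots,1)$.

Multiple solutions also occur.
For $k=L=2$ the system \eqref{eq:intro} reads
\begin{align*}
e_{2}^{2}=1,\qquad e_{1}^{2}+\alpha e_{1}=(1+\beta)(1+e_{2}).
\end{align*}
If $\alpha=0$ and $\beta^{2}\not=1$, then $p=(1,-1)$ is a double solution and
$H^{\circ}_{1}$ has a Jordan block of size two.
So diagonalizability cannot be asserted for all parameters in Theorem \ref{thm:complete}.
If $\alpha=0$ and $\beta=1$, the same $p$ has a two-dimensional joint eigenspace.
So \eqref{eq:twist} cannot simply be omitted.

Finally, let $\rho_{n}>0$ $(n\in\Z/L\Z)$ and $\beta>0$, $\beta\not=1$.
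The zero range process with $k$ distinct species and site-dependent rates
(see \cite{AMM}, and \cite{T3} for constant rates) has the generator
\begin{align*}
(\mathcal{L}f)(x)=\sum_{i=1}^{k}\rho_{x_{i}}\,\beta^{\#\{j<i\,\mid\,x_{j}=x_{i}\}}
\bigl(f(x-v_{i})-f(x)\bigr)\qquad(x\in(\Z/L\Z)^{k}).
\end{align*}
Take \eqref{eq:special} with $\alpha=0$, $c_{n}=-\rho_{n}$ and all $\tau_{i}=\rho_{1}\cdots\rho_{L}$.
Since $\psi_{n-1}(0)=\rho_{n}\psi_{n}(0)$, multiplication by $\psi_{x}(0)$
maps the periodic functions onto $F_{\tau}$,
and the computation leading to \eqref{eq:H1} shows that it carries $\mathcal{L}$ to $H^{\circ}_{1}$.
By Theorem \ref{thm:complete}, for every choice of the rates,
\begin{align*}
\det(\lambda-\mathcal{L})=\prod_{p}(\lambda-p_{1}-\cdots-p_{k}),
\end{align*}
where $p$ runs with multiplicity over the $L^{k}$ unordered solutions of
\begin{align*}
\sum_{|J|=r}\ \prod_{i\in J}\prod_{n=1}^{L}\Bigl(1+\frac{p_{i}}{\rho_{n}}\Bigr)
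\prod_{i\in J,\,j\notin J}\frac{p_{i}-\beta p_{j}}{p_{i}-p_{j}}=\qbin{k}{r}\qquad(1\le r\le k).
\end{align*}
Theorem \ref{thm:species}(1) selects from these the eigenvalues
for any prescribed numbers of particles of each species.

\end{document}
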